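\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\RCA}{\mathsf{RCA}}
\newcommand{\WKL}{\mathsf{WKL}}
\newcommand{\ACA}{\mathsf{ACA}}
\newcommand{\CSL}{\mathsf{CSL}}
\newcommand{\OVW}{\mathsf{OVW}}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\ee}{\mathbf{e}}

\title[The arithmetical complexity of Carlson-Simpson's lemma]{The exact arithmetical complexity of\\ Carlson-Simpson's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

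\begin{document}

\begin{abstract}
We determine, for every order and every alphabet, the least level of the arithmetical hierarchy in which all computable instances of the Carlson-Simpson Lemma have solutions. A computable coloring of the $n$-variable words over at least two letters has a solution below every PA degree over $\emptyset^{(n+1)}$, and for some computable $2$-coloring every solution computes a diagonally non-computable function relative to $\emptyset^{(n+1)}$. The case $n=0$ shows that the Carlson-Simpson Lemma for binary words is not provable in $\RCA_0$, or even in $\WKL_0$. This answers a question of Miller and Solomon, and refutes a generalization of the Hales-Jewett theorem considered by Liu. We also obtain the optimal level for the Open Dual Ramsey theorem.
\end{abstract}

\maketitle

\section{Introduction}

The effective content of Ramsey's theorem was located in the arithmetical hierarchy by Jockusch~\cite{Jo}: for $n\geq2$, computable colorings of $n$-tuples always have infinite $\Pi^0_n$ homogeneous sets, but need not have $\Sigma^0_n$ ones. Carlson and Simpson~\cite{CS} asked about the effective content of their Dual Ramsey theorem, and of the lemma on variable words on which it rests.

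Angl\`es d'Auriac, Liu, Mignoty and Patey~\cite{ALMP} proved this lemma and the Open Dual Ramsey theorem in $\ACA_0^+$. Liu and Patey~\cite{LP} then lowered the bound to $\ACA_0$ for each fixed order, so that computable instances have arithmetical solutions. In this paper we find the exact level of these solutions, for all values of the parameters. The main difficulty is the lower bound: for colorings of words without variables, it was not known whether a non-computable solution is ever needed.

\subsection{Variable words}

Let $A$ be a finite alphabet and $\alpha\leq\omega$. An \emph{$\alpha$-variable word} over $A$ is a word over $A\sqcup\{x_j:j<\alpha\}$ in which all the variables $x_j$ occur, with their first occurrences in increasing order. A variable may occur infinitely often in an infinite word. The set of finite $n$-variable words is denoted by $A^{<\omega,n}$. If $W$ is an $\alpha$-variable word and $u$ is a word of length less than $\alpha$, then $W[u]$ is obtained by cutting $W$ just before the first $x_{|u|}$ and substituting $u(j)$ for each $x_j$.

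\begin{theorem}[Carlson-Simpson Lemma~\cite{CS}]
For every coloring $f:A^{<\omega,n}\to\ell$, there is an $\omega$-variable word $W$ over $A$ such that $f$ is constant on $\{W[u]:u\in A^{<\omega,n}\}$.
\end{theorem}

As in~\cite{ALMP}, $\CSL^n(k,\ell)$ denotes this statement for alphabets of size $k$. We call $n$ its \emph{order}, $f$ an \emph{instance} and $W$ a \emph{solution}. The Ordered Variable Word theorem $\OVW^0$ is the strengthening of the case $n=0$ in which every occurrence of $x_j$ in the solution must precede every occurrence of $x_{j+1}$.

Miller and Solomon~\cite{MS} built a computable instance of $\OVW^0$ with no $\Delta^0_2$ solution, and Liu, Monin and Patey~\cite{LMP} built one whose solutions all compute diagonally non-computable (DNC) functions relative to $\emptyset'$. These results give no lower bound when variables may recur forever. Miller and Solomon asked whether $\RCA_0$ proves $\CSL^0(2,2)$, and the question is raised again in~\cite[Section 5]{ALMP}. Liu~\cite{Liu} showed that its computability-theoretic form is equivalent to a generalization of the Hales-Jewett theorem, of which he proved a special case.

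On the side of upper bounds, Liu and Patey~\cite{LP} proved that computable instances of $\OVW^0$ have low$_2$ solutions, and used this to prove $\CSL^n$ in $\ACA_0$. They also showed that $\CSL^1$ does not imply $\ACA_0$, while $\CSL^n$ does for $n\geq2$. Conservation results for the first two orders can be found in~\cite{LHP,Pa}.

\subsection{The complexity of the solutions}

Our main result is the following. It relativizes to any oracle.

\begin{theorem}\label{thm:main}
Let $n,k\geq0$ and $\ell\geq2$, and put $d=n+\min(k,2)-1$. If $d\leq0$, every computable instance of $\CSL^n(k,\ell)$ has a computable solution. If $d\geq1$, the following hold.
\begin{enumerate}
\item For every set $P$ of PA degree over $\emptyset^{(d)}$, every computable instance of $\CSL^n(k,\ell)$ has a solution $W\leq_T P$. When $k\geq2$, it has one with $W'\leq_T P$.
\item There is a computable instance of $\CSL^n(k,2)$ all of whose solutions compute a DNC function relative to $\emptyset^{(d)}$.
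\end{enumerate}
Thus, for $d\geq1$, computable instances always have $\Delta^0_{d+2}$ solutions, but not always $\Delta^0_{d+1}$ solutions.
\end{theorem}

Taking $n=0$ and $k=2$ answers the question of Miller and Solomon negatively, and extends to $\CSL^0(2,2)$ the lower bound of~\cite{LMP} for the ordered statement. For $k\geq2$ and $n\geq1$, item (2) is one jump above the bound which comes from coding Ramsey's theorem for $(n+1)$-tuples. For $k\leq1$, the absence of $\Delta^0_{d+1}$ solutions already follows from such a coding~\cite{MS,Jo}, and item (1) shows that this level cannot be raised. So each of the first two letters of the alphabet costs exactly one jump, and further letters cost none.

Item (1) is known for $n=0$: see~\cite{LMP,ALMP}, and~\cite{LP} for the bound on the jump. Our proof that $W\leq_T P$ does not use the forcing of~\cite{LP}. It replaces the infinitely many applications of the lemma of order $0$, made at each step of the classical induction, by one density construction. The refinement $W'\leq_T P$ uses the theorem of Liu and Patey as its base case.

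The idea for item (2) comes from approximation theory. Kalton and Roberts~\cite{KR} proved that an almost additive set function is close to an additive one, with a constant independent of the dimension. Brudnyi and Kalton~\cite{BK} showed that there is no such constant for quadratic approximation on Euclidean balls. We use a discrete example of the second phenomenon: a function which is far from every quadratic polynomial, but close to one on each combinatorial subspace of small dimension. Functions of this kind, of rapidly growing dimensions, can be added together without cancelling each other, however the variables of a solution are repeated.

\subsection{Organization of the paper}

Section~\ref{sec:notation} introduces a notion of largeness and a measure of the failure to be quadratic. The upper bound is proved in Section~\ref{sec:upper}. Section~\ref{sec:hj} contains the finite combinatorics behind the lower bound, which is derived in Section~\ref{sec:lower} together with its consequences in reverse mathematics. These two sections are independent of Section~\ref{sec:upper}. The Open Dual Ramsey theorem is treated in Section~\ref{sec:drt}.

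\section{Notation and background}\label{sec:notation}

An integer $L$ is identified with $\{0,\dots,L-1\}$. We put $A_m=A\sqcup\{x_0,\dots,x_{m-1}\}$. For a word $w$ over $A_m$ and a word $s$ of length $m$, we write $w^s$ for the result of substituting $s(j)$ for each $x_j$, with no cutting. When a single variable $x$ is singled out, $w\langle a\rangle$ is the result of substituting $a$ for $x$. If $W$ is an $\omega$-variable word and $V$ is infinite, then $W[V]$ is also defined with no cutting. For $\omega$-variable words $W$ and $V$, the word $W[V]$ is an $\omega$-variable word, and $W[V][u]=W[V[u]]$.

We write $P\gg X$ if $P$ has PA degree over $X$, that is, if $P$ computes a member of every non-empty $\Pi^0_1(X)$ subclass of $2^\omega$. In that case $X\leq_T P$. By the low basis theorem, there is $P\gg X$ with $P'\leq_T X'$. A function $G$ is \emph{DNC relative to $X$} if $G(e)\neq\Phi^X_e(e)$ whenever the latter is defined. Such a function is not $X$-computable.

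\subsection{Largeness}

Let $B$ be an alphabet of size $b\geq1$, and let $\lambda_B$ be the uniform probability measure on the simplex of probability vectors indexed by $B$. The \emph{equal-slices measure} on $B^r$, used by Polymath~\cite{Po} to prove the density Hales-Jewett theorem, is
\[
\mu_r=\int p^{\otimes r}\,d\lambda_B(p).
\]
A word with $n_a$ occurrences of each letter $a$ has the rational measure $(b-1)!\prod_a n_a!/(r+b-1)!$. For $r\leq R$, the prefix of length $r$ of a word with law $\mu_R$ has law $\mu_r$. For $U\subseteq B^{<\omega}$ we abbreviate $\mu_r(U\cap B^r)$ by $\mu_r(U)$, and likewise for $p^{\otimes r}$. The alphabet will be clear from the context.

\begin{definition}
Given a non-principal ultrafilter $\Uc$ on $\omega$, a set $U\subseteq B^{<\omega}$ is \emph{$\Uc$-large} if $\lim_{r\to\Uc}\mu_r(U)>0$.
\end{definition}

The set $B^{<\omega}$ is $\Uc$-large, and every finite partition of a $\Uc$-large set has a $\Uc$-large part. The next lemma uses the standard link between cohesiveness and PA degrees over the jump~\cite{JS}.

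\begin{lemma}\label{lem:ultra}
Let $P\gg f'$. There is a non-principal ultrafilter $\Uc$ such that, for sets of words which are primitive recursive in $f$, being $\Uc$-large is a $\Sigma^0_1(P)$ property of the alphabet and the index.
\end{lemma}
\begin{proof}
List the subsets of $\omega$ primitive recursive in $f$ as $R_0,R_1,\dots$, and put $R_i^1=R_i$ and $R_i^0=\omega\smallsetminus R_i$. The $\xi\in2^\omega$ such that $\bigcap_{i<j}R_i^{\xi(i)}$ is infinite for all $j$ form a non-empty $\Pi^0_1(f')$ class. Take a member $\xi\leq_T P$ and a non-principal ultrafilter $\Uc$ containing every $R_i^{\xi(i)}$. Then $P$ decides whether $R_i\in\Uc$. Finally, $U$ is $\Uc$-large iff $\{r:\mu_r(U)\geq\delta\}\in\Uc$ for some rational $\delta>0$, and an index of this set can be computed from $\delta$ and an index of $U$.
\end{proof}

\subsection{Almost quadratic functions}

Let $F$ be a finite set. We identify the elements of $\{0,1\}^F$ with subsets of $F$. A function $\{0,1\}^F\to\mathbb R$ is \emph{quadratic} if it is given by a polynomial of degree at most $2$. A map $\pi:\{0,1\}^E\to\{0,1\}^F$ is a \emph{substitution} if each of its coordinates is either constant or a coordinate projection.

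\begin{definition}
The \emph{defect} $\df(g)$ of a function $g:\{0,1\}^F\to\mathbb R$ is the largest absolute value of the third differences
\[
\sum_{\sigma\in\{0,1\}^3}(-1)^{\sigma_1+\sigma_2+\sigma_3}\,g(x+\sigma_1a_1+\sigma_2a_2+\sigma_3a_3),
\]
where $x,a_1,a_2,a_3$ are pairwise disjoint, possibly empty, subsets of $F$.
\end{definition}

\begin{lemma}\label{lem:defect}
Let $g:\{0,1\}^F\to\mathbb R$.
\begin{enumerate}
\item The defect is a seminorm which vanishes on quadratic functions, and $\df(g)\leq8\|g\|_\infty$.
\item For every substitution $\pi$, we have $\df(g\circ\pi)\leq\df(g)$.
\item There is a quadratic $Q$ with $\|g-Q\|_\infty\leq3^{|F|}\df(g)$. If $g$ is rational-valued, so is $Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item (1) is immediate. For (2), write $\pi(x)=C\cup\bigcup_{i\in x}X_i$, where $C$ and the $X_i$ are pairwise disjoint. Each third difference of $g\circ\pi$ is then a third difference of $g$. For (3), expand $g$ as a multilinear polynomial. The coefficient of the monomial with support $S$ is $\sum_{T\subseteq S}(-1)^{|S\smallsetminus T|}g(T)$. If $|S|\geq3$, this is a signed sum of $2^{|S|-3}$ third differences. Deleting all such monomials changes $g$ by at most $\sum_S2^{|S|}\df(g)=3^{|F|}\df(g)$.
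\end{proof}

\section{A proof of the Carlson-Simpson Lemma below a PA degree}\label{sec:upper}

The induction of Carlson and Simpson lowers the order of an instance by means of a prehomogeneous variable word (see~\cite[Section 5]{ALMP}). We show that such a word costs no more than a prehomogeneous set does in Ramsey's theorem.

\begin{theorem}\label{thm:prehom}
Let $A\subseteq C$ be non-empty finite alphabets, let $f:C^{<\omega}\to\ell$, and let $P\gg f'$. Then $P$ computes an $\omega$-variable word $W$ over $A$ such that
\[
f(W[su])=f(W[s])
\]
for all $s,u\in C^{<\omega}$ such that every letter of $u$ belongs to $A$ or occurs in $s$.
\end{theorem}

Fix a symbol $x\notin B$. A \emph{line} over $B$ is a set $\{v\}\cup\{w\langle a\rangle:a\in B\}$, where $v\in B^{<\omega}$ and $w$ is a finite word over $B\cup\{x\}$ extending $vx$. We say that $w$ \emph{generates} the line. Like~\cite[Section 4]{ALMP}, we rely on the work of Dodos, Kanellopoulos and Tyros. We need only the one-dimensional case of their finite density theorem.

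\begin{theorem}[{\cite[Theorem B]{DKT}}]\label{thm:dkt}
For every alphabet $B$ of size $b\geq2$ and every $\delta>0$, there is $N$ such that every $D\subseteq B^{<\omega}$ with $|D\cap B^r|\geq\delta b^r$ for at least $N$ values of $r$ contains a line.
\end{theorem}

We first pass to biased product measures.

\begin{lemma}\label{lem:biased}
For every alphabet $B$ of size $b\geq2$ and all $\theta,\delta>0$, there is $M\geq1$ with the following property. If $p$ is a probability vector on $B$ with $\min p\geq\theta$, and $D\subseteq B^{<M}$ satisfies $\sum_{i<M}p^{\otimes i}(D)\geq\delta M$, then $D$ contains a line.
\end{lemma}
\begin{proof}
Put $\eta=b\theta$. Choose a word $\rho$ of length $M$ with independent letters, each equal to a new symbol $*$ with probability $\eta$, and to $a\in B$ with probability $p(a)-\theta$. Let $d_i$ be the proportion of the ways of filling the stars of $\rho\uh i$ with letters of $B$ which give an element of $D$. Then $d_i$ has expectation $p^{\otimes i}(D)$ and is independent of $\rho(i)$. So there is $\rho$ with $\sum_{i:\rho(i)=*}d_i\geq\eta\delta M$. At least $\eta\delta M/2$ of the positions $i$ of its stars satisfy $d_i\geq\eta\delta/2$.

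Turn $\rho$ into a variable word by replacing its stars with distinct variables. The set $\{u:\rho[u]\in D\}$ has density at least $\eta\delta/2$ on at least $\eta\delta M/2$ levels. If $M$ is large enough, it contains a line by Theorem~\ref{thm:dkt}. If $w$ generates that line, then $\rho[w]$ generates a line in $D$.
\end{proof}

For $U\subseteq B^{<\omega}$ and $v\in B^{<\omega}$, let
\[
U/v=\{w\in(B\cup\{x\})^{<\omega}: w\text{ extends }vx,\text{ and }w\langle a\rangle\in U\text{ for all }a\in B\}.
\]
The next lemma preserves largeness while the new variable becomes a letter of the alphabet. It is the reason for using the equal-slices measure rather than the uniform one.

\begin{lemma}\label{lem:extension}
Let $\Uc$ be a non-principal ultrafilter and let $U\subseteq B^{<\omega}$ be $\Uc$-large. There is $v\in U$ such that $U/v$ is $\Uc$-large over $B\cup\{x\}$.
\end{lemma}
\begin{proof}
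Choose $\delta>0$ with $L=\{r:\mu_r(U)\geq\delta\}\in\Uc$. If $b=1$, any $v\in U$ works, because $U/v$ contains all extensions of $vx$ with length in $L$. So let $b\geq2$, and suppose that
\begin{equation}\label{eq:null}
\lim_{r\to\Uc}\mu_r(U/v)=0\quad\text{for all }v\in U.
\end{equation}
We shall pull $U$ back along a random variable word, and estimate in two ways the probability of finding a line.

\smallskip
\emph{The parameters.} Choose $\theta>0$ with $\lambda_B\{p:\min p<\theta\}\leq\delta/4$, and let $M$ be given by Lemma~\ref{lem:biased} for $\theta$ and $\delta/8$. Write $[a]$ for the point mass at a symbol $a$. Let $p$ have law $\lambda_B$ and, given $p$, let $u$ have law $p^{\otimes M}$. For non-negative reals $t_0,\dots,t_{M-1}$ with sum $T\leq1/2$, put
\[
p'=(1-T)p+\sum_{i<M}t_i[u(i)].
\]
For each fixed $u$, the map $p\mapsto p'$ is a homothety of the simplex into itself, which tends to the identity as $T\to0$. The joint density $\prod_ip(u(i))$ of $(p,u)$ is continuous in $p$. By a change of variables, the law of $(p',u)$ therefore tends to that of $(p,u)$ in total variation as $T\to0$. Fix $0<\varepsilon\leq1/(2M)$ such that the distance is at most $\delta/4$ whenever all $t_i\leq\varepsilon$.

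We now choose $r_0<\dots<r_{M-1}$ in $L$ recursively. Once $r_i$ is chosen, put
\[
\varepsilon_i=\min\Bigl(\varepsilon,\frac{\delta}{4M(r_i+1)}\Bigr).
\]
Take any $r_0\in L$. For $j\geq1$, let $\gamma_j=\frac12\min(\theta,\varepsilon_0,\dots,\varepsilon_{j-1})$, and let $E_j$ be the union of the finitely many sets $U/v$ with $v\in U$ and $|v|\leq r_{j-1}$. By~\eqref{eq:null}, we can take $r_j>r_{j-1}$ in $L$ such that
\begin{equation}\label{eq:choice}
2^b\gamma_j^{-j-1}\mu_{r_j}(E_j)<\frac{\delta}{8(b+1)^M}.
\end{equation}

\emph{The random variable word.} Let the $t_i$ be uniform in $[\varepsilon_i/2,\varepsilon_i]$, independently of each other and of $(p,u)$. Given $p,u,t$, draw a word of length $R=r_{M-1}+1$ with independent letters of law
\[
(1-T)p+\sum_{i<M}t_i[y_i],
\]
where $y_0,\dots,y_{M-1}$ are new variables. Then overwrite position $r_i$ with $y_i$ for each $i<M$, and call the result $Y$. Let $\mathcal G$ be the event that $\min p\geq\theta$ and that no $y_i$ occurs before position $r_i$. It fails with probability at most $\delta/4+\sum_ir_i\varepsilon_i\leq\delta/2$. On $\mathcal G$, the word $Y$ is an $M$-variable word over $B$ with first occurrences $r_0,\dots,r_{M-1}$, and we put $D_Y=\{s\in B^{<M}:Y[s]\in U\}$.

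\smallskip
\emph{Claim 1: with probability at least $\delta/8$, the event $\mathcal G$ holds and $D_Y$ contains a line.}
Given $p,u,t$, the word $Y^u$ has the letter $u(i)$ at position $r_i$, and independent letters of law $p'$ elsewhere. The same recipe applied to $(p,u)$ in place of $(p',u)$ produces a word of law $\mu_R$. So the law of $Y^u$ is within $\delta/4$ of $\mu_R$, and $\Pr(Y^u\uh r_j\in U)\geq3\delta/4$ for each $j<M$. On $\mathcal G$ we have $Y^u\uh r_j=Y[u\uh j]$. Hence
\[
\Pr(\mathcal G\text{ and }u\uh j\in D_Y)\geq\delta/4\qquad(j<M).
\]
Let $S=\frac1M\sum_{j<M}p^{\otimes j}(D_Y)$ on $\mathcal G$, and $S=0$ elsewhere. Since $u$ and $Y$ are independent given $p$, the expectation of $S$ is at least $\delta/4$. As $S\leq1$, we get $\Pr(S\geq\delta/8)\geq\delta/8$. The claim follows from the choice of $M$.

\smallskip
\emph{Claim 2: if $w$ is a word over $B\cup\{x\}$ of length $j<M$ which contains $x$, then}
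\[
\Pr(\mathcal G\text{ and }Y[w]\in E_j)\leq2^b\gamma_j^{-j-1}\mu_{r_j}(E_j).
\]
Fix $i<j$ with $w(i)=x$. Extend $w$ by letters of $B$ to a word $\tilde w$ of length $M$, and consider the probability vector
\[
\tilde p=(1-T)p+\sum_{h<M}t_h[\tilde w(h)]
\]
on $B\cup\{x\}$. On $\mathcal G$ we have $Y[w]=Y^{\tilde w}\uh r_j$. Given $p$ and $t$, the law of $Y^{\tilde w}\uh r_j$ is $\tilde p^{\otimes r_j}$ conditioned on having $w(h)$ at position $r_h$ for all $h<j$. If $\min p\geq\theta$, then $\min\tilde p\geq\gamma_j$, so this condition has probability at least $\gamma_j^j$. The probability in the claim is thus at most $\gamma_j^{-j}\,\mathbb E\bigl(\tilde p^{\otimes r_j}(E_j)\bigr)$.

Now fix all $t_h$ with $h\neq i$. As coordinates on the simplices, use the masses of $b-1$ letters of $B$ and the mass of $x$. The map $(p,t_i)\mapsto\tilde p$ is injective, with Jacobian $(1-T)^{b-1}\geq2^{1-b}$. The pair $(p,t_i)$ has density $2(b-1)!/\varepsilon_i$, while $\lambda_{B\cup\{x\}}$ has density $b!$. So the law of $\tilde p$ is at most $2^b/\varepsilon_i\leq2^b/\gamma_j$ times $\lambda_{B\cup\{x\}}$. Integrating proves the claim.

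\smallskip
Suppose that $\mathcal G$ holds and that $w$ generates a line in $D_Y$. Let $j=|w|$, and let $i$ be the position of the first $x$ in $w$. Then $v=Y[w\uh i]$ is an element of $U$ of length $r_i\leq r_{j-1}$, and $Y[w]\in U/v\subseteq E_j$. There are fewer than $(b+1)^M$ possible words $w$. By Claim 2 and~\eqref{eq:choice}, the event of Claim 1 has probability less than $\delta/8$, a contradiction.
\end{proof}

Lemma~\ref{lem:extension} gives no bound on $v$. None is needed, because Lemma~\ref{lem:ultra} allows us to search for it.

\begin{proof}[Proof of Theorem~\ref{thm:prehom}]
Let $\Uc$ be given by Lemma~\ref{lem:ultra}. We construct $\Uc$-large sets $U_m\subseteq V_m\subseteq A_m^{<\omega}$ and words $v_m\in U_m$, starting from $V_0=A^{<\omega}$.

The \emph{profile} of a word $w\in V_m$ is the tuple $(f(w^s):s\in C^m)$. There are finitely many profiles, so the words of some profile form a $\Uc$-large set $U_m\subseteq V_m$. By Lemma~\ref{lem:extension} with $B=A_m$ and $x=x_m$, there is $v_m\in U_m$ such that $V_{m+1}=U_m/v_m$ is $\Uc$-large. All these sets are primitive recursive in $f$, with indices computable from the choices made so far. Hence $P$ can find a suitable profile and a suitable $v_m$ by a search.

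The word $v_{m+1}$ extends $v_mx_m$. So $W=\bigcup_mv_m$ is a $P$-computable $\omega$-variable word, and $W[s]=v_m^s$ for $s\in C^m$. Let $s\in C^m$, and let $c$ be a letter which belongs to $A$ or occurs in $s$. Choose $a\in A_m$ with $a^s=c$. Substituting $a$ for $x_m$ in $v_{m+1}$ gives a word $w\in U_m$, which has the same profile as $v_m$. Therefore
\[
f(W[sc])=f(w^s)=f(v_m^s)=f(W[s]).
\]
The theorem follows by induction on $|u|$.
\end{proof}

The following theorem is needed for the bound on the jump of the solution.

\begin{theorem}[Liu and Patey~\cite{LP}; see also {\cite[Theorem 1.2]{Pa}}]\label{thm:lp}
If $P\gg Z'$, then every $Z$-computable instance of $\OVW^0$ has a solution $W$ with $(W\oplus Z)'\leq_T P$.
\end{theorem}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
Suppose first that $k\geq1$. Theorem~\ref{thm:prehom} lowers the order as follows. Let $f:A^{<\omega,n+1}\to\ell$ be $Z$-computable and let $Q\gg Z'$. Extend $f$ by the value $0$ to all words over $C=A_{n+1}$, and let $W\leq_T Q$ be given by Theorem~\ref{thm:prehom}. Define a $Q$-computable coloring of $A^{<\omega,n}$ by $g(s)=f(W[sx_n])$. Then
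\begin{equation}\label{eq:step}
\text{if $V$ is a solution to $g$, then $W[V]$ is a solution to $f$.}
\end{equation}
Indeed, each $t\in A^{<\omega,n+1}$ extends $sx_n$ for some $s\in A^{<\omega,n}$. The word $V[t]$ extends $V[s]x_n$, which contains all of $x_0,\dots,x_n$. Hence $f(W[V[t]])=g(V[s])$.

We show by induction on $n$, for all $Z$ at once, that every $P\gg Z^{(n+1)}$ computes a solution to each $Z$-computable instance of order $n$. For $n=0$, apply Theorem~\ref{thm:prehom} with $C=A$ and $s$ empty. For order $n+1$, choose $Q\gg Z'$ with $Q'\leq_T Z''$. If $P\gg Z^{(n+2)}$, then $P\gg Q^{(n+1)}$. So $P$ computes both $W$ and a solution $V$ to $g$, and~\eqref{eq:step} applies. With Theorem~\ref{thm:lp} as the base case, the same induction bounds the jump: it gives $(V\oplus Q)'\leq_T P$, hence $(W[V]\oplus Z)'\leq_T P$. This settles the case $k\geq2$.

Let $k=1$. An instance $g$ of order $0$ is a coloring of lengths. It has a $g$-computable solution, obtained by placing the variables at the elements of an infinite color class. By~\eqref{eq:step}, every $Q\gg Z'$ thus computes a solution to each $Z$-computable instance of order $1$. Starting the induction there shows that $P\gg Z^{(n)}$ suffices for order $n\geq1$.

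Finally, let $k=0$. Order $0$ is trivial. For $n\geq1$, the $n$-variable words over $\emptyset$ are exactly the words $x_0w$, where $w$ is an $(n-1)$-variable word over the alphabet $\{x_0\}$ with variables $x_1,\dots,x_{n-1}$. If $W$ is a solution to $w\mapsto f(x_0w)$, then $x_0W$ is a solution to $f$. This reduces the parameters $(n,0)$ to $(n-1,1)$, which have the same value of $d$.
\end{proof}

Our argument does not bound the jump by $P$ when $k\leq1$. By the same induction, this comes down to the following case.

\begin{question}
Given $P\gg\emptyset'$, does every computable instance of $\CSL^1(1,\ell)$ have a solution $W$ with $W'\leq_T P$?
\end{question}

\section{A counterexample to a generalized Hales-Jewett theorem}\label{sec:hj}

Let $w$ be a word of length $L$ made of $0$'s, $1$'s and variables. Its \emph{subspace} is the set of all words of $\{0,1\}^L$ obtained by assigning values in $\{0,1\}$ to the variables. We say that $w$ is \emph{free on} a set $F\subseteq L$ if its symbols at the positions in $F$ are pairwise distinct variables. These variables may also occur anywhere outside $F$. This section is devoted to the following finite statement.

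\begin{theorem}\label{thm:finite}
There is a primitive recursive sequence $(N_e)_{e\in\omega}$ of positive integers with the following property. Given $L\in\omega$, a finite set $E\subseteq\omega$, and sets $F_e\subseteq L$ with $|F_e|=N_e$ for $e\in E$, one can compute a coloring $c:\{0,1\}^L\to2$ such that no word which is free on some $F_e$ has a monochromatic subspace.
\end{theorem}

Taking consecutive intervals for the $F_e$ answers the combinatorial question of Liu~\cite{Liu}. In his notation, the sequence $(N_e)$ belongs to $ENSH^2_2$.

\begin{corollary}
For every $m\geq1$, divide $L=N_0+\dots+N_{m-1}$ into consecutive intervals of lengths $N_0,\dots,N_{m-1}$. There is a $2$-coloring of $\{0,1\}^L$ for which no variable word whose set of first occurrences is one of these intervals has a monochromatic subspace.
\end{corollary}

We begin with functions of bounded defect which are arbitrarily far from the quadratic ones. The example is a rational variant of the Fourier entropy of a Boolean function. It is modelled on the Kalton-Peck map~\cite{KP}; see~\cite{BK} for the corresponding approximation problem on convex bodies, and~\cite{CSA} for Kalton-Peck maps in Fourier analysis.

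\begin{lemma}\label{lem:entropy}
For every $m\geq1$, one can compute a finite set $Z$ and a function $H:\{0,1\}^Z\to\mathbb Q$ such that $\df(H)\leq72$, and $\|H-Q\|_\infty\geq(m-2)/4$ for every quadratic $Q$.
\end{lemma}
\begin{proof}
Let $Z=\mathbb F_2^m\times\mathbb F_2^m$, with characters $\chi_s(z)=(-1)^{s\cdot z}$ for $s\in Z$. For $x\in\{0,1\}^Z$, put
\[
\hat x(s)=\frac1{|Z|}\sum_{z\in Z}(1-2x(z))\chi_s(z),\qquad
\varphi(t)=\sum_{j=1}^m\frac{t^2}{1+4^jt^2},\qquad
H(x)=\sum_{s\in Z}\varphi(\hat x(s)).
\]

\emph{The defect.} The function $\kappa(t)=t^2/(1+t^2)=1-\operatorname{Im}\frac1{t-\mathrm i}$ satisfies $0\leq\kappa\leq1$ and $|\kappa'''|\leq6$. The $j$-th term of $\varphi$ is $4^{-j}\kappa(2^jt)$. So a third difference of this term, with steps of absolute value at most $h$, is bounded both by $4\cdot4^{-j}$ and by $6\cdot2^jh^3$. The corresponding third difference of $\varphi$ is therefore bounded by
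\[
\sum_{j:\,2^jh\leq1}6\cdot2^jh^3+\sum_{j:\,2^jh>1}4\cdot4^{-j}\leq12h^2+\tfrac{16}3h^2\leq18h^2.
\]
Let $x,a_1,a_2,a_3\subseteq Z$ be pairwise disjoint. Adding $a_i$ changes the coefficient at $s$ by $h_i(s)=-\frac2{|Z|}\sum_{z\in a_i}\chi_s(z)$. By Parseval's identity, $\sum_sh_i(s)^2=4|a_i|/|Z|$. Hence the third difference of $H$ is bounded by
\[
18\sum_s\max_ih_i(s)^2\leq72\,\frac{|a_1|+|a_2|+|a_3|}{|Z|}\leq72.
\]

\emph{The distance.} Let $\zeta(z_1,z_2)=(-1)^{z_1\cdot z_2}$. All its Fourier coefficients are $\pm2^{-m}$, as one sees by summing over $z_2$ first. Choose a sign and an element $s\in Z$ uniformly at random. Let $\nu_0$ be the law of the point $x$ with $1-2x=\pm\chi_s$, and $\nu_1$ the law of the point $x$ with $1-2x=\pm\zeta\chi_s$. Under both laws, the coordinates of $x$ are unbiased and pairwise independent. So a quadratic $Q$ has the same expectation under $\nu_0$ and $\nu_1$. But $H=\varphi(1)\leq1$ on the support of $\nu_0$, while on the support of $\nu_1$,
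\[
H=4^m\varphi(2^{-m})=\sum_{j=1}^m\frac1{1+4^{j-m}}\geq\frac m2.
\]
It follows that $2\|H-Q\|_\infty\geq m/2-1$.
\end{proof}

To obtain a $2$-coloring, we shall reduce a real function modulo $1$ and record in which half of the circle $\mathbb R/\mathbb Z$ it lies. Call a function or a sequence \emph{confined} if its values modulo $1$ all lie in one closed arc of length $3/4$. We write $\|\alpha\|$ for the distance from $\alpha$ to $\mathbb Z$. The next lemma is a consequence of Weyl's method, and we include a proof.

\begin{lemma}\label{lem:weyl}
There are integers $q,r\geq1$ such that every confined quadratic function $R$ on $\{0,1\}^r$ satisfies $\|q(R(\{i\})-R(\emptyset))\|<1/10$ for some $i<r$.
\end{lemma}
\begin{proof}
We first find $q$ such that, for all $\alpha,\beta\in\mathbb R/\mathbb Z$,
\begin{equation}\label{eq:weyl}
\text{if the sequence }u_t=t\alpha+\tbinom t2\beta\ \ (t\in\omega)\text{ is confined, then }q\alpha=0.
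\end{equation}
Write $\ee(y)=\exp(2\pi\mathrm iy)$. By Fej\'er's theorem, there is a real trigonometric polynomial $\sum_{0<|h|\leq K}c_h\ee(hy)$ which is at least $1$ on $[0,3/4]$. Put $\eta=1/\sum_h|c_h|$. If $(u_t)$ is confined, averaging a translate of this polynomial along $(u_t)$ gives $1\leq h\leq K$ with
\[
\limsup_{T\to\infty}\Bigl|\frac1T\sum_{t<T}\ee(hu_t)\Bigr|\geq\eta.
\]
Suppose that $h\beta$ has order at least $D$, possibly infinite. For distinct $i,j<D$, the sequence $h(u_{t+i}-u_{t+j})$ is affine in $t$ with non-zero slope $(i-j)h\beta$, so its image under $\ee$ has mean zero. Thus $|\frac1D\sum_{i<D}\ee(hu_{t+i})|^2$ has mean $1/D$, and the Cauchy-Schwarz inequality gives $\eta^2\leq1/D$. So $\beta$ has order at most $K\eta^{-2}$, and $q_0\beta=0$ for an absolute constant $q_0\geq1$. When $2q_0$ divides $t$, we then have $u_t=t\alpha$. The multiples of $2q_0\alpha$ therefore miss an open arc of length $1/4$, which forces $2q_0\alpha$ to have order at most $4$. This proves~\eqref{eq:weyl} with $q=24q_0$.

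Suppose that no $r$ works for this $q$. After subtracting constants, we have for every $r$ a confined polynomial
\[
\sum_{i<r}a_it_i+\sum_{i<j<r}b_{ij}t_it_j
\]
on $\{0,1\}^r$ with $\|qa_i\|\geq1/10$ for all $i$. Fix $M\geq2$ and take $r$ large. By the pigeonhole principle and the finite Ramsey theorem, there are $M$ indices on which, modulo $1$, all $a_i$ are within $M^{-3}$ of one of them, say $\alpha_M$, and all $b_{ij}$ are within $M^{-3}$ of some $\beta_M$. Set $t$ of the corresponding variables to $1$ and all other variables to $0$. We find that the points $t\alpha_M+\binom t2\beta_M$, for $t\leq M$, lie within $1/M$ of a closed arc $J_M$ of length $3/4$. Pass to a subsequence along which $\alpha_M$, $\beta_M$ and $J_M$ converge. The limits give a confined sequence $t\alpha+\binom t2\beta$ with $\|q\alpha\|\geq1/10$, contradicting~\eqref{eq:weyl}.
\end{proof}

\begin{lemma}\label{lem:gadget}
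Given a rational $\varepsilon>0$, one can compute $n\geq1$ and $\psi:\{0,1\}^n\to\mathbb Q$ such that $\df(\psi)\leq\varepsilon$, and $\psi+Q$ is not confined for any quadratic $Q$.
\end{lemma}
\begin{proof}
Let $q,r$ be as in Lemma~\ref{lem:weyl}. Choose $m>2$ with $288/(m-2)\leq\min(\varepsilon/r,1/(10q))$, take $H$ from Lemma~\ref{lem:entropy}, and put $g=4H/(m-2)$. Then $\df(g)\leq\min(\varepsilon/r,1/(10q))$, and $g$ is at distance at least $1$ from every quadratic function. We claim that
\begin{equation}\label{eq:lift}
\text{for every quadratic $Q$, there is $x$ with }\|q(g(x)+Q(x))\|\geq1/10.
\end{equation}
Otherwise $q(g+Q)=I+\rho$, where $I$ is integer-valued and $\|\rho\|_\infty<1/10$. Then $\df(I)\leq1/10+8/10<1$. Since $\df(I)$ is an integer, it is $0$, and $I$ is quadratic by Lemma~\ref{lem:defect}(3). So $g$ is within $1/10$ of the quadratic function $I/q-Q$, which is impossible.

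Define $\psi(z_0,\dots,z_{r-1})=\sum_{i<r}g(z_i)$ on $r$ disjoint copies of $Z$. Then $\df(\psi)\leq\varepsilon$. Let $Q$ be quadratic on the domain of $\psi$, and let $Q_i$ be its restriction to the $i$-th copy, the other coordinates being set to $0$. Apply~\eqref{eq:lift} to $Q_i-Q_i(\emptyset)-g(\emptyset)$ to get a point $z_i\in\{0,1\}^Z$, and put
\[
R(t_0,\dots,t_{r-1})=(\psi+Q)(t_0z_0,\dots,t_{r-1}z_{r-1})\qquad(t\in\{0,1\}^r).
\]
The function $R$ is quadratic, because $g(t_iz_i)=g(\emptyset)+t_i(g(z_i)-g(\emptyset))$. By the choice of $z_i$, we have $\|q(R(\{i\})-R(\emptyset))\|\geq1/10$ for all $i<r$. By Lemma~\ref{lem:weyl}, $R$ is not confined, and hence neither is $\psi+Q$.
\end{proof}

It remains to add up functions of this kind. Each is repeated often enough to escape the earlier ones, and has defect small enough not to disturb them.

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
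Suppose that $N_i$ is defined for $i<e$, and let $S_e=\sum_{i<e}N_i$. Let $\psi_e:\{0,1\}^{n_e}\to\mathbb Q$ be given by Lemma~\ref{lem:gadget} for $\varepsilon=2^{-e-3}3^{-S_e}/(S_e+1)$. Put $N_e=(S_e+1)n_e$. Divide $N_e$ into $S_e+1$ blocks of size $n_e$, and let $\Psi_e:\{0,1\}^{N_e}\to\mathbb Q$ be the sum of one copy of $\psi_e$ on each block. Then
\[
\df(\Psi_e)\leq2^{-e-3}3^{-S_e}.
\]
The construction is primitive recursive. Given the sets $F_e$, define for $v\in\{0,1\}^L$
\[
\Theta(v)=\sum_{e\in E}\Psi_e(v\uh F_e),\qquad c(v)=\lfloor2\Theta(v)\rfloor\bmod2,
\]
where $F_e$ is identified with $N_e$ in increasing order.

Let $w$ be free on $F_e$. At most $S_e$ variables occur in $w$ at positions belonging to the sets $F_i$ with $i<e$. Different blocks of $F_e$ carry disjoint sets of variables, so some block carries none of these. Keep the $n_e$ variables of that block, and set all other variables of $w$ to $0$. This defines a substitution $\pi:\{0,1\}^{n_e}\to\{0,1\}^L$ whose range lies in the subspace of $w$.

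In $\Theta\circ\pi$, the terms of index $i<e$ are constant, and so are the contributions of the other blocks of $F_e$. Hence $\Theta\circ\pi=\psi_e+\rho$, where $\rho$ is a constant plus the terms of index $i>e$. For these indices $S_i\geq n_e$, so Lemma~\ref{lem:defect}(2) gives
\[
\df(\rho)\leq\sum_{i>e}2^{-i-3}3^{-S_i}\leq3^{-n_e}/8.
\]
By Lemma~\ref{lem:defect}(3), there is a quadratic $Q$ with $\|\rho-Q\|_\infty\leq1/8$. If the subspace of $w$ were monochromatic, the values of $\Theta\circ\pi$ modulo $1$ would lie in an arc of length $1/2$. Then $\psi_e+Q$ would be confined, contrary to the choice of $\psi_e$.
\end{proof}

\section{A proof of the lower bound for the Carlson-Simpson Lemma}\label{sec:lower}

We apply Theorem~\ref{thm:finite} to guesses at the first occurrences of the variables of a solution. The use of such guesses follows Liu~\cite{Liu}. Since our sets $F_e$ may overlap and come in any order, no priority argument is needed.

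\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Let $d\geq1$. There is a computable function $h$ such that, whenever $\Phi_e^{\emptyset^{(d)}}(e)$ is defined,
\begin{equation}\label{eq:limit}
\lim_{s_1}\cdots\lim_{s_d}h(e,s_1,\dots,s_d)=\Phi_e^{\emptyset^{(d)}}(e).
\end{equation}
Indeed, run the computation for $s_1$ steps on the stage $s_1$ enumeration of $\emptyset^{(d)}$ relative to $\emptyset^{(d-1)}$, with default value $0$. This is a total $\emptyset^{(d-1)}$-computable function of $(e,s_1)$, to which we apply the limit lemma $d-1$ times.

For $\vec s=(s_1,\dots,s_d)$, let $E$ be the set of $e<s_1$ such that $h(e,\vec s)$ is the canonical index of a set $F_e\subseteq s_1$ of size $N_e$. Let $c_{\vec s}:\{0,1\}^{s_1}\to2$ be the coloring given by Theorem~\ref{thm:finite} for these sets.

List the letters of $A$, followed by $x_0,\dots,x_{n-1}$. As $d\geq1$, this list has at least two symbols. Call the first two $\mathbf0$ and $\mathbf1$. By the definition of $d$, exactly $d-1$ of the variables are different from $\mathbf0$ and $\mathbf1$. Call them $y_1,\dots,y_{d-1}$, in order. Given $w\in A^{<\omega,n}$, let $s_i$ be the first occurrence of $y_i$ in $w$ for $1\leq i<d$, and let $s_d=|w|$. Let $\bar w\in\{0,1\}^{s_1}$ be obtained from $w\uh s_1$ by replacing $\mathbf1$ with $1$ and every other symbol with $0$. Our instance is
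\[
f(w)=c_{\vec s}(\bar w).
\]

Let $W$ be a solution to $f$, and let $p_j$ be the first occurrence of $x_j$ in $W$. Let $G(e)$ be the canonical index of $\{p_2,\dots,p_{N_e+1}\}$. Then $G\leq_T W$. Suppose that $G(e)=\Phi_e^{\emptyset^{(d)}}(e)$ for some $e$. By~\eqref{eq:limit}, we can choose successively $N_e+2\leq j_1<\dots<j_d$ such that $\vec s=(p_{j_1},\dots,p_{j_d})$ satisfies $s_1>e$ and $h(e,\vec s)=G(e)$. The set $F_e$ used for $c_{\vec s}$ is then $\{p_2,\dots,p_{N_e+1}\}$.

For $z\in\{\mathbf0,\mathbf1\}^{N_e}$, let $u_z$ be the word of length $j_d$ which begins with $\mathbf0\mathbf1z$, has $y_i$ at position $j_i$ for $1\leq i<d$, and has $\mathbf0$ elsewhere. Then $u_z\in A^{<\omega,n}$, and
\[
f(W[u_z])=c_{\vec s}\bigl(\overline{W[u_z]}\bigr).
\]
As $z$ varies, the words $\overline{W[u_z]}$ form the subspace of a word obtained from $W\uh s_1$ by keeping the variables $x_2,\dots,x_{N_e+1}$ and replacing all other symbols with constants. This word is free on $F_e$, so its subspace is not monochromatic for $c_{\vec s}$. This contradicts the assumption that $W$ is a solution. Hence $G$ is DNC relative to $\emptyset^{(d)}$.
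\end{proof}

Let $\RT^2$ denote Ramsey's theorem for pairs and any finite number of colors.

\begin{corollary}
$\WKL_0$ does not prove $\CSL^0(2,2)$, and $\WKL_0+\RT^2+\OVW^0$ does not prove $\CSL^1(2,2)$. Both separations are witnessed by $\omega$-models.
\end{corollary}
\begin{proof}
There is an $\omega$-model of $\WKL_0$ consisting of low sets. It contains no solution to the instance above for $n=0$ and $k=2$. Each of weak K\"onig's lemma, $\RT^2$ and $\OVW^0$ has, for every $Z$-computable instance, a solution $Y$ with $(Y\oplus Z)''\leq_T Z''$. This follows from the low basis theorem, from~\cite{CJS}, and from Theorem~\ref{thm:lp} with $P'\leq_T Z''$, respectively. Iterating gives an $\omega$-model of all three consisting of low$_2$ sets. These sets are $\Delta^0_3$, so none of them solves the instance above for $n=1$ and $k=2$.
\end{proof}

\begin{corollary}[$\RCA_0$]
$\CSL^0(2,2)$ implies that for every set $X$ there is a DNC function relative to $X'$.
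\end{corollary}
\begin{proof}
Only rational-valued functions are used in the proof of Theorem~\ref{thm:finite}. Fix the standard integers $q,r$ of Lemma~\ref{lem:weyl}. The coefficients of $R$ and the initial point of the arc can be taken in $[0,1)$, which bounds all the integer parts involved. The lemma then says that finitely many fixed systems of linear inequalities have no rational solution. Being true, this is provable in $\RCA_0$ by elimination of variables. The rest of Section~\ref{sec:hj} consists of elementary inequalities and finite sums, with primitive recursive constructions. So $\RCA_0$ proves Theorem~\ref{thm:finite}. The argument above, for $d=1$ and relative to $X$, needs in addition only that a single convergent $X'$-computation is the limit of its approximations, which holds in $\RCA_0$.
\end{proof}

Our bounds meet in the arithmetical hierarchy, but they leave room between the DNC degrees and the PA degrees. In particular, we do not know the answer to the following.

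\begin{question}
Is there a computable instance of $\CSL^0(2,2)$ such that the oracles computing a solution form a null set?
\end{question}

\section{The complexity of the Open Dual Ramsey theorem}\label{sec:drt}

Number the blocks of a partition of $\omega$ in the order of their least elements. The space $(\omega)^\alpha$ of partitions into exactly $\alpha$ blocks then becomes the space of infinite $\alpha$-variable words over the empty alphabet. The coarsenings of $X\in(\omega)^\omega$ into $n$ blocks are the words $X[Y]$ with $Y\in(\omega)^n$. A \emph{computable open coloring} of $(\omega)^n$ is a covering by effectively open sets $O_0,\dots,O_{\ell-1}$. A partition $X\in(\omega)^\omega$ is \emph{homogeneous} if all its coarsenings into $n$ blocks lie in the same $O_i$.

\begin{theorem}
Let $n\geq3$ and $P\gg\emptyset^{(n-2)}$. Every computable open coloring of $(\omega)^n$ has a $P$-computable homogeneous partition, and in particular a $\Delta^0_n$ one. There is a computable clopen $2$-coloring of $(\omega)^n$ all of whose homogeneous partitions compute a DNC function relative to $\emptyset^{(n-2)}$, so that none of them is $\Delta^0_{n-1}$.
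\end{theorem}
\begin{proof}
We use the translation between open colorings and instances of $\CSL^{n-1}(0,\ell)$ due to Dzhafarov, Flood, Solomon and Westrick~\cite{DFSW}. For these parameters, $d=n-2$.

Given an open coloring, we compute $X\in(\omega)^\omega$ and $g:\emptyset^{<\omega,n-1}\to\ell$ such that
\begin{equation}\label{eq:open}
\text{every element of $(\omega)^n$ extending $X[sx_{n-1}]$ belongs to $O_{g(s)}$.}
\end{equation}
Suppose that $X$ is defined up to and including the first occurrence of $x_m$. Treat in turn the finitely many $s\in\emptyset^{<\omega,n-1}$ of length $m$. If $v$ is the current initial segment of $X$, search for an extension of $v^{sx_{n-1}}$ over $\{x_0,\dots,x_{n-1}\}$ which has a prefix enumerated into some $O_i$, and put $g(s)=i$. The search succeeds because the $O_i$ cover $(\omega)^n$. The substitution $sx_{n-1}$ maps $\{x_0,\dots,x_m\}$ onto $\{x_0,\dots,x_{n-1}\}$, so the extension found is the image of an extension of $v$ over $\{x_0,\dots,x_m\}$. Replace $v$ with the latter. Once all $s$ have been treated, append $x_{m+1}$. This ensures~\eqref{eq:open}.

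By Theorem~\ref{thm:main}, $g$ has a solution $V\leq_T P$, say of color $i$. Each $Y\in(\omega)^n$ extends $sx_{n-1}$ for some $s\in\emptyset^{<\omega,n-1}$. Then $X[V[Y]]$ extends $X[V[s]x_{n-1}]$, so it belongs to $O_i$ by~\eqref{eq:open}. Thus $X[V]$ is homogeneous.

For the lower bound, take the instance $f$ of $\CSL^{n-1}(0,2)$ from Theorem~\ref{thm:main}(2). Color $Y\in(\omega)^n$ by the value of $f$ on the part of $Y$ before the first $x_{n-1}$. This coloring is computable and clopen, and its homogeneous partitions are exactly the solutions to $f$.
\end{proof}

\end{document}
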